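\documentclass[reqno,11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vu}{\mathbf u}
\newcommand{\vA}{\mathbf A}
\newcommand{\vF}{\mathbf F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
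\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof for super-Alfv\'enic shocks]{A short existence proof for steady super-Alfv\'enic MHD shocks in almost flat nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weng and Yang proved that a two-dimensional almost flat nozzle with prescribed exit total pressure admits a super-Alfv\'enic transonic MHD shock near every simple root of an admissible condition. We give a short proof of their theorem, with the same hypotheses and estimates. We first prescribe the endpoint of the shock and leave an additive constant free in the exit pressure. This problem has a triangular, invertible linearization and is solved by the contraction principle. The balances of mass and axial momentum over the whole nozzle then give the free constant to leading order, and the intermediate value theorem provides an endpoint for which it vanishes. No initial approximation of the flow is needed, and no solvability condition has to be maintained during the iteration.
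\end{abstract}

\keywords{steady MHD, transonic shock, super-Alfv\'enic flow, almost flat nozzle, momentum balance}
\subjclass[2020]{35L65, 35L67, 76N10, 76W05}
\maketitle

\section{Introduction}\label{sec1}

Consider a steady planar flow of an inviscid, perfectly conducting gas with density $\rho$, velocity $\vu=(u_1,u_2)$ and pressure $p=S\rho^\ga$, $\ga>1$. When the magnetic field is aligned with the velocity, $\mathbf h=\ka\rho\vu$, the magnetohydrodynamic (MHD) equations read
\begin{equation}\label{mhd}
\begin{cases}
\dv(\rho\vu)=0,\\
\dv\big((1-\rho\ka^2)\rho\,\vu\otimes\vu\big)+\nabla P=0,\\
\dv(\rho B\vu)=\dv(\rho\ka\vu)=0.
\end{cases}
\end{equation}
With $q=|\vu|$, the total pressure, the Bernoulli function and the Mach number are given by
\[
P=p+\tfrac12\ka^2\rho^2q^2,\qquad B=\tfrac12q^2+\frac{\ga p}{(\ga-1)\rho},\qquad M^2=\frac{\rho q^2}{\ga p}.
\]

The background shock joins two constant states $\bar U_\pm$ with velocities $(\bar u_\pm,0)$. Writing $[\,\cdot\,]$ for the downstream value ($+$) minus the upstream value ($-$), and normalizing the mass flux, we have
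\begin{equation}\label{bg}
\bar\rho_\pm\bar u_\pm=1,\qquad [\bar u+\bar p]=[\bar B]=[\bar\ka]=0,\qquad [\bar P]=[\bar p]>0.
\end{equation}
These are the normal shock relations of gas dynamics, so $\bar M_+<1<\bar M_-$. Both states are assumed to be super-Alfv\'enic:
\begin{equation}\label{alf}
\bar\rho_\pm\bar\ka^2<1.
\end{equation}

The nozzle is $\{L_0<x_1<L_1,\ 0<x_2<1+\si f(x_1)\}$, where $\si>0$ is small. We fix $\al\in(0,1)$, the wall profile $f$ and an exit pressure profile $P_{ex}$, extended to the whole line if necessary, such that
\begin{equation}\label{data}
f\in C^{3,\al}([L_0,L_1]),\qquad f^{(j)}(L_0)=0\quad(0\le j\le3),\qquad P_{ex}\in C^{2,\al}(\R).
\end{equation}

\begin{problem}\label{prob1}
(Transonic shock problem.) Find a piecewise classical weak solution of \eqref{mhd} in the nozzle, supersonic ahead of a single shock and subsonic behind it, which equals $\bar U_-$ at the entrance, is tangent to the walls, and satisfies $P=\bar P_++\si P_{ex}(x_2)$ at the exit.
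\end{problem}

For the Euler equations this problem goes back to Courant and Friedrichs \cite{CF}. In a divergent nozzle the exit pressure fixes the position of the background shock, and structural stability was proved by Li, Xin and Yin \cite{LXY}. In a flat nozzle every translate of the background shock is a solution, so the linearized problem is degenerate. Two ways of handling this have been developed.

The first is to change the problem, by requiring the shock to pass through a given point and prescribing the exit pressure only up to a constant. Problems of this kind were solved for the Euler equations by S.~Chen and Yuan \cite{Chen05,Yuan,Chen08,CY}. The second, due to Fang and Xin \cite{FX}, keeps the exit pressure. They locate an approximate shock by the solvability condition of a linear free boundary problem. They then iterate near this approximation, and at every step they move the shock so as to restore solvability. This scheme has been carried over to axisymmetric flows \cite{FG}, rotating flows \cite{Zhang} and three-dimensional flows with an external force \cite{WY26}. Fang, Gao and Xiang \cite{FGX} obtained uniqueness in an expanding nozzle from the monotonicity of the solvability condition in the shock position. Weng and Yang \cite{WY} solved Problem \ref{prob1} by combining the Fang--Xin scheme with a deformation-curl decomposition.

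We prove the theorem of \cite{WY} by going through the first formulation. For \emph{every} endpoint $\xi$ in a fixed interval, we construct an exact shock solution whose exit pressure differs from the prescribed one by a constant $\lam(\xi)$. The main unknown is the height of the streamlines. In terms of it, the linearized problem consists of algebraic relations and one Dirichlet problem on a rectangle. Since the flows so obtained satisfy the conservation laws exactly, we may integrate these laws over the whole nozzle. This gives
\[
\lam(\xi)=\mathrm{const}\cdot\si\,\big(f(\bar\eta^*)-f(\xi)\big)+O(\si^2),
\]
where $\bar\eta^*$ is the admissible position of \cite{WY} and the constant is positive. Hence $\lam$ has a zero within $O(\si)$ of $\bar\eta^*$.

Several parts of the earlier proof are thereby removed: the linear approximate solutions on the two sides of the shock, their comparison with the nonlinear flow, the iteration in a ball of radius $\si^{3/2}$, and the term-by-term expansion of the nonlinear solvability condition. No quadratic remainder has to be written down. The only elliptic theory that we quote is the local theory of Poisson's equation.

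The ingredients have precedents. The auxiliary problem is the MHD version of the one in \cite{Yuan,Chen08,CY}, and our use of it is a Lyapunov--Schmidt reduction along the translates of the background shock. Lagrangian coordinates were applied to transonic shocks in \cite{Chen05}, and the streamline height was used as a potential by G.-Q.~Chen, J.~Chen and Feldman \cite{CCF07,CCF17}. The link between axial force and entropy flux in Section \ref{sec4} is a form of Oswatitsch's drag formula \cite{Osw}. What we add is their combination into a direct proof.

Section \ref{sec2} passes to Lagrangian coordinates and states the theorem. Section \ref{sec3} solves the problem with a prescribed endpoint, and Section \ref{sec4} selects the endpoint.

\section{The Lagrangian formulation and the main result}\label{sec2}

Set $x=x_1$ and $dy=\rho u_1\,dx_2-\rho u_2\,dx_1$, with $y=0$ on the lower wall. The nozzle becomes $N=(L_0,L_1)\times(0,1)$, and a shock $x=\eta(y)$ divides it into $N_\pm=N\cap\{\pm(x-\eta(y))>0\}$. The quantities $B$ and $\ka$ are constant along streamlines and do not jump, so $B\equiv\bar B$ and $\ka\equiv\bar\ka$. A state is therefore a triple $U=(u_1,u_2,S)$, with
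\begin{equation}\label{rho}
\rho^{\ga-1}=\frac{\ga-1}{\ga S}\Big(\bar B-\frac{q^2}2\Big).
\end{equation}
Introduce the following functions of the state:
\[
b=1-\rho\bar\ka^2,\quad \cC=b+\rho\bar\ka^2M^2,\quad a=\frac1{\rho u_1},\quad w=\frac{u_2}{u_1},\quad v=bu_2,\quad J=bu_1+aP.
\]
By \eqref{alf}, $b$ and $\cC$ are positive near $\bar U_\pm$. The conservation laws for mass, transverse momentum and axial momentum become
\begin{equation}\label{cons}
\p_x\vA+\p_y\vF=0,\qquad \vA=(a,v,J),\quad \vF=(-w,P,-Pw).
\end{equation}
By \eqref{bg}, the background states have a common value $\bar\vA=(1,0,\bar J)$, and $[\bar\vF]=(0,[\bar p],0)$.

Differentiating \eqref{rho} and $p=S\rho^\ga$ gives
\begin{equation}\label{drho}
\frac{d\rho}\rho=-M^2\frac{dq}q-\frac{dS}{(\ga-1)S},\qquad dp=-\rho\,\vu\cdot d\vu-\frac{\rho^\ga}{\ga-1}\,dS.
\end{equation}
Since $d(P-p)=\rho\,\vu\cdot d(\bar\ka^2\rho\vu)$, it follows that
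\begin{equation}\label{gibbs}
dP=-\rho\,\vu\cdot d(b\vu)-\frac{\rho^\ga}{\ga-1}\,dS,\qquad dJ=P\,da-w\,dv-T\,dS,
\end{equation}
where $T=a\rho^\ga/(\ga-1)>0$. Thus $J_x-(Pw)_y=P(a_x-w_y)-w(v_x+P_y)-TS_x$, and for $C^1$ flows \eqref{cons} is equivalent to
\begin{equation}\label{sys}
a_x=w_y,\qquad v_x+P_y=0,\qquad S_x=0.
\end{equation}
Written out in $(u_1,u_2,S)$, with the first equation multiplied by $-\rho u_1^2$, this is the system used in \cite[Section 2]{WY}.

\begin{problem}\label{prob2}
(Lagrangian form of Problem \ref{prob1}.) Find $\eta:[0,1]\to(L_0,L_1)$, a supersonic flow $U_-$ in $N_-$ and a subsonic flow $U_+$ in $N_+$ such that:
\begin{enumerate}
\item $U_\pm$ solve \eqref{sys} in $N_\pm$, and $U_-=\bar U_-$ at $x=L_0$;
\item $w=0$ on $y=0$, and $w=\si f'(x)$ on $y=1$;
\item the Rankine--Hugoniot conditions $[\vA]=\eta'[\vF]$ hold on $x=\eta(y)$;
\item $P(L_1,y)=\bar P_++\si P_{ex}\big(\int_0^ya(L_1,t)\,dt\big)$ for $0<y<1$.
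\end{enumerate}
\end{problem}

We write $\|\cdot\|_{m,\al;\Omega}$ for the $C^{m,\al}(\overline\Omega)$ norm. For a point $z$ with second coordinate $y\in(0,1)$, let $d_z=\min\{y,1-y\}$, and put
\begin{align*}
\|g\|^{(1-\al)}_{0,\al;\Omega}&=\sup_{z\in\Omega}d_z^{1-\al}|g(z)|+\sup_{z\ne z'\in\Omega}\min\{d_z,d_{z'}\}\frac{|g(z)-g(z')|}{|z-z'|^\al},\\
\|u\|^{(-\al)}_{1,\al;\Omega}&=\|u\|_{0,\al;\Omega}+\|\nabla u\|^{(1-\al)}_{0,\al;\Omega}.
\end{align*}
The last norm dominates the one with the same name in \cite{WY}, whose first term is $\sup|u|$. The result to be proved is \cite[Theorem 2.2]{WY}.

\begin{theorem}[Weng--Yang]\label{main}
Assume \eqref{bg}--\eqref{data}, and set
\begin{equation}\label{K}
\bar K_0=\frac{1-\bar M_+^2}{\bar\cC_+}>0,\qquad
\bar K=\Big(\bar K_0\Big(\frac1{\ga\bar M_+^2}+\bar\rho_+\bar\ka^2\Big)+1\Big)\frac{\bar u_+}{\bar p_+}[\bar p]>0.
\end{equation}
Suppose that $\bar\eta^*\in(L_0,L_1)$ satisfies
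\begin{equation}\label{adm}
\bar K_0\int_0^1P_{ex}(y)\,dy=-\bar Kf(\bar\eta^*)+\bar u_+f(L_1),\qquad f'(\bar\eta^*)\ne0.
\end{equation}
Then there are $\si_*,C>0$ such that, for $0<\si<\si_*$, Problem \ref{prob2} has a solution with
\begin{equation}\label{est}
\|U_--\bar U_-\|_{2,\al;N_-}+\|U_+-\bar U_+\|^{(-\al)}_{1,\al;N_+}+\|\eta'\|^{(-\al)}_{1,\al;N_+}+|\eta(1)-\bar\eta^*|\le C\si.
\end{equation}
\end{theorem}

\begin{remark}
Constants are independent of $\si$, and depend on the background states and the fixed data $\al,L_0,L_1,f,P_{ex},\bar\eta^*$. The dependence on the data is implicit in \cite{WY}. It cannot be avoided, since $(tf,tP_{ex},\si/t)$ defines the same problem for every $t>0$. For small $\si$, the estimate \eqref{est} itself implies that $U_-$ is supersonic, $U_+$ is subsonic, both are super-Alfv\'enic, and $[p]>0$.
\end{remark}

\section{The shock problem with a prescribed endpoint}\label{sec3}

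Fix a compact interval $I\subset(L_0,L_1)$. For $\xi\in I$, we look for $(U_-,U_+,\eta)$ and a number $\lam$ which satisfy conditions (1)--(3) of Problem \ref{prob2} together with
\begin{equation}\label{relax}
\eta(1)=\xi,\qquad P(L_1,y)=\bar P_++\lam+\si P_{ex}\Big(\int_0^ya(L_1,t)\,dt\Big).
\end{equation}
Constants in this section may depend on $I$, but not on $\xi$.

\subsection{The supersonic solution}
The upstream flow does not depend on the shock, and its existence belongs to the classical theory of hyperbolic systems \cite{LY}. For completeness we include a proof by Riemann invariants, which aligned flows possess just as gas flows do (cf.\ \cite{Grad}).

\begin{lemma}\label{lem:sup}
For small $\si$ there is a flow $U_-$ on all of $N$ which satisfies \eqref{sys}, the entrance condition and the wall conditions, with $\|U_--\bar U_-\|_{2,\al;N}\le C\si$.
\end{lemma}

\begin{proof}
Take $S\equiv\bar S_-$ and $\vu=q(\cos\theta,\sin\theta)$. By \eqref{drho} and \eqref{gibbs}, $d(\rho q)=\rho(1-M^2)\,dq$, $d(bq)=\cC\,dq$ and $dP=-\rho q\,\cC\,dq$. With $\p_\tau=\cos\theta\,\p_x$ and $\p_n=\rho q\,\p_y-\sin\theta\,\p_x$, the first two equations of \eqref{sys} therefore read
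\[
\p_n\theta=(M^2-1)\,\p_\tau\log q,\qquad \cC\,\p_n\log q=b\,\p_\tau\theta.
\]
Set $\mu=\sqrt{b(M^2-1)/\cC}$ and $r^\pm=\theta\pm\int_{\bar u_-}^q\frac{M^2-1}{\mu q}\,dq$. Then $r=(r^+,r^-)$ is a system of coordinates for $\vu$ near $(\bar u_-,0)$, and the problem becomes
\begin{equation}\label{riem}
\begin{gathered}
\p_yr^\pm=\Lambda^\pm(r)\,\p_xr^\pm,\qquad \Lambda^\pm=\frac{\sin\theta\pm\mu\cos\theta}{\rho q},\\
r|_{x=L_0}=0,\qquad (r^++r^-)|_{y=0}=0,\qquad (r^++r^-)|_{y=1}=\vartheta:=2\arctan(\si f').
\end{gathered}
\end{equation}
Extend $\vartheta$ by zero to $x<L_0$. By \eqref{data}, $\|\vartheta\|_{2,\al}\le C\si$.

Let $\cB$ be the set of $r$ on $(-\infty,L_1]\times[0,1]$ which vanish for $x\le L_0$ and satisfy $\|r\|_{2,\al}\le\varepsilon$. Here $\varepsilon$ is fixed so small that $\pm\Lambda^\pm(r)\ge\Lambda_0>0$ on $\cB$. The set $\cB$ is complete in the supremum norm.

Given $r\in\cB$, start at a point on the curve $dx/dy=-\Lambda^\pm(r)$ and move in the direction of decreasing $x$, switching to the other family at each wall. Let $t_j^\pm(x,y)$ be the abscissa of the $j$-th visit to $y=1$. Then $t_j^\pm$ is constant along the curves of its own family, and
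\[
t_j^-=t_j^+\ \text{ on }y=0,\qquad t_1^+=x,\quad t_j^-=t_{j+1}^+\ \text{ on }y=1.
\]
Each crossing of the strip lowers $x$ by at least $\Lambda_0$, so $t_n^\pm\le L_0$ for some $n$ independent of $r$. Consequently
\[
\tilde r^\pm=\pm\sum_{j=1}^n\vartheta(t_j^\pm)
\]
vanishes for $x\le L_0$ and solves \eqref{riem} with the coefficients frozen at $r$.

Each $t_j^\pm$ is a composition of at most $2n$ flow maps of ordinary differential equations whose right sides are bounded in $C^{2,\al}$. Hence $\|t_j^\pm-x\|_{2,\al}\le C$, and by Gronwall's inequality $t_j^\pm$ is a Lipschitz function of $r$ in the supremum norm. It follows that
\[
\|\tilde r\|_{2,\al}\le C\si,\qquad \sup|\tilde r_1-\tilde r_2|\le C\si\sup|r_1-r_2|.
\]
For small $\si$ the map $r\mapsto\tilde r$ is a contraction of $\cB$, and its fixed point gives $U_-$.
\end{proof}

\subsection{The subsonic problem on a fixed domain}
At $\bar U_+$ we have $\bar T=\bar p_+/((\ga-1)\bar S_+)$ and $\bar u_+=\ga\bar M_+^2\bar p_+$. Since $P=p+\bar\ka^2(1+w^2)/(2a^2)$, the identities \eqref{drho} give, at this state,
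\[
\bar u_+\,da=(\bar M_+^2-1)\,du_1+\ga\bar M_+^2\bar T\,dS,\qquad \bar u_+\,dw=du_2,\qquad dP=-du_1-\bar T\,dS-\bar\ka^2\,da.
\]
Thus $(a,w,S)$ are coordinates for the states near $\bar U_+$. Eliminating $du_1$ yields
\[
(1-\bar M_+^2)\,dP=\bar u_+\bar\cC_+\,da-\big(1+(\ga-1)\bar M_+^2\big)\bar T\,dS.
\]
On the other hand, \eqref{K} simplifies to $\bar K=(1+(\ga-1)\bar M_+^2)[\bar p]/\bar\cC_+$. Together with \eqref{gibbs}, this shows that at $\bar U_+$
\begin{equation}\label{diff}
dv=c_1\,dw,\qquad dP=c_2\,da-c_3\,dS,\qquad dJ=\bar P_+\,da-\bar T\,dS,
\end{equation}
with the positive constants
\[
c_1=\bar b_+\bar u_+,\qquad c_2=\frac{\bar u_+}{\bar K_0},\qquad c_3=\frac{\bar K\,\bar T}{\bar K_0[\bar p]}.
\]

Let $Q=(0,1)^2$, with coordinates $(s,y)$. Let $E_0$ and $E$ be the Banach spaces with norms $\|\cdot\|^{(1-\al)}_{0,\al;Q}$ and $\|\cdot\|^{(-\al)}_{1,\al;Q}$. Let $E_y\subset E$ consist of the functions of $y$ alone, and let $H=C^{1,\al}([0,1])$. The derivatives $\p_s,\p_y:E\to E_0$, the restrictions $E\to E_y$ to $s=0$ and $s=1$, and the inclusion $C^{1,\al}(\overline Q)\subset E$ are bounded. Directly from the definition,
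\begin{equation}\label{prod}
\|hg\|^{(1-\al)}_{0,\al}\le C\|h\|_{0,\al}\|g\|^{(1-\al)}_{0,\al}.
\end{equation}
By the product and chain rules, multiplication is therefore continuous on $E$, and for each smooth function $G$ the map $u\mapsto G(u)$ takes bounded subsets of $E^m$ to bounded subsets of $E$. Taylor's formula with integral remainder, applied to $G$ and its derivatives, then shows that this map is smooth. A function $G$ that is defined only near the relevant values is first multiplied by a cutoff.

Our unknown is $Z=(\phi,k,e,\lam)$, in the Banach space
\[
\cX=\big\{\phi\in C^1(\overline Q):\ \phi(\cdot,0)=0,\ \nabla\phi\in E^2,\ \phi_s(\cdot,1)\in H\big\}\times E_y\times E_y\times\R,
\]
where the norm of $\phi$ is $\|\nabla\phi\|_E+\|\phi_s(\cdot,1)\|_H$. For small $Z$ and $\xi\in I$, define
\[
\ell=L_1-\xi,\qquad \eta(y)=\xi-\int_y^1k(t)\,dt,\qquad x=\chi(s,y):=\eta(y)+s(L_1-\eta(y)).
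\]
The map $(s,y)\mapsto(x,y)$ takes $Q$ onto $N_+$. Define the downstream state $U_+$ by
\begin{equation}\label{state}
w=\frac{\phi_s}{\chi_s},\qquad a=1+\phi_y-\chi_yw,\qquad S=\bar S_++e(y).
\end{equation}
The first two formulas say that $d(y+\phi)=w\,dx+a\,dy$; in other words, $y+\phi$ is the height $x_2$ of the streamline. Hence the relations
\[
a_x=w_y,\quad S_x=0\quad\text{in }N_+,\qquad w|_{y=0}=0,\qquad \int_0^ya(L_1,t)\,dt=y+\phi(1,y)
\]
hold automatically. The equation $v_x+P_y=0$ says that the form
\[
v\,dy-P\,dx=(v-\chi_yP)\,dy-\chi_sP\,ds
\]
is closed. This equation and the conditions on the shock, the exit and the upper wall are, in that order, the rows of
\begin{equation}\label{NG}
\underbrace{\begin{pmatrix}
(v-\chi_yP)_s+(\chi_sP)_y\\[2pt]
\big(\vA-\bar\vA-k(\vF-\bar\vF_-)\big)\big|_{s=0}\\[2pt]
P|_{s=1}-\bar P_+-\lam\\[2pt]
\phi_s(s,1)/\ell
\end{pmatrix}}_{\cN(Z,\xi)}
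=
\underbrace{\begin{pmatrix}
0\\[2pt]
\big(\vA_--\bar\vA-k(\vF_--\bar\vF_-)\big)\big|_{x=\eta(y)}\\[2pt]
\si P_{ex}(y+\phi(1,y))\\[2pt]
\si f'(\xi+\ell s)
\end{pmatrix}}_{\cG(Z,\xi)}.
\end{equation}
Here $\vA_-$ and $\vF_-$ are evaluated on the flow of Lemma \ref{lem:sup}. We regard \eqref{NG} as an equation in $\cY=E_0\times E_y^3\times E_y\times H$.

\begin{lemma}\label{lem:NG}
There is $\delta_0>0$, independent of $\si$, such that on $\{\|Z\|_\cX\le\delta_0\}\times I$:
\begin{enumerate}
\item $\cN$ is a smooth map into $\cY$, it does not depend on $\si$, and $\cN(0,\xi)=0$;
\item $\|\cG\|_\cY\le C\si$, and $\cG$ is Lipschitz in $(Z,\xi)$ with constant $C\si$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta_0$ so that $\eta$ stays in a compact subset of $(L_0,L_1)$ and the state \eqref{state} stays close to $\bar U_+$. The first three rows of $\cN$ are obtained by applying smooth functions to $s,\nabla\phi,k,e,\eta,\lam\in E$ and then differentiating or restricting. The last row is plainly smooth into $H$. At $Z=0$ we have $U_+=\bar U_+$, $\chi_s=\ell$ and $\chi_y=0$. This proves (1).

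Apart from the factor $k\in E_y$, every term of $\cG$ has the form $h\circ\Gamma$. Here $h$ is defined on a convex set and $\|h\|_{2,\al}\le C\si$, by Lemma \ref{lem:sup} and \eqref{data}. The curve $\Gamma$ is one of $(\eta(y),y)$, $y+\phi(1,y)$ and $\xi+\ell s$, so it is a continuous affine function of $(Z,\xi)$ with values in $C^{1,\al}$. The chain rule and the identity
\[
h\circ\Gamma_1-h\circ\Gamma_0=(\Gamma_1-\Gamma_0)\cdot\int_0^1\nabla h\big(\Gamma_0+t(\Gamma_1-\Gamma_0)\big)\,dt
\]
give $\|h\circ\Gamma_0\|_{1,\al}\le C\si$ and $\|h\circ\Gamma_1-h\circ\Gamma_0\|_{1,\al}\le C\si\|\Gamma_1-\Gamma_0\|_{1,\al}$. Since $H$ embeds in the algebra $E_y$, (2) follows.
\end{proof}

\subsection{The linearized system}
We recall the local Schauder estimate \cite[Theorems 4.6 and 4.11]{GT}. Let $D_{2r}$ be a disc of radius $2r$, or a half disc of radius $2r$ on whose diameter $u$ vanishes, and let $D_r$ be the concentric disc or half disc of radius $r$. If $u\in C^2(D_{2r})\cap C(\overline{D_{2r}})$ and $\Delta u=g\in C^\al(\overline{D_{2r}})$, then
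\begin{equation}\label{schauder}
\sup_{D_r}|\nabla^2u|+r^\al[\nabla^2u]_{\al;D_r}\le C\Big(r^{-2}\sup_{D_{2r}}|u|+\sup_{D_{2r}}|g|+r^\al[g]_{\al;D_{2r}}\Big),
\end{equation}
where $[\,\cdot\,]_\al$ is the H\"older seminorm. The next lemma is a weighted estimate of standard type.

\begin{lemma}\label{lem:dir}
Let $\beta>0$. For every $g\in E_0$ there is a unique $u\in C^1(\overline Q)$ with $\nabla u\in E^2$ such that $\beta u_{ss}+u_{yy}=g$ in $Q$ and $u=0$ on $\p Q$.
\end{lemma}

\begin{proof}
Uniqueness follows from the maximum principle. For existence, rescale $s$ so that the equation is $\Delta u=g$ on $Q'=(0,l)\times(0,1)$, and normalize $g$ to have norm at most $1$. Extend $g$ by odd reflections to the torus $\R^2/(2l\Z\times2\Z)$. The extension has mean zero and satisfies $|g|\le\dist(y,\Z)^{\al-1}$, so
\begin{equation}\label{morrey}
\int_{|\zeta-z|<r}|g(\zeta)|\,d\zeta\le Cr^{1+\al}\qquad\text{for all }z\text{ and }r.
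\end{equation}
The Green function $G$ of the torus is even in each variable. It is smooth except at the origin, where it differs from $(2\pi)^{-1}\log|z|$ by a smooth function. Put $u=G*g$. Summing \eqref{morrey} over dyadic annuli shows that $u$ and $\nabla u$ are bounded and that, with $h=|z-z'|$,
\[
|\nabla u(z)-\nabla u(z')|\le C\sup_{z''}\int_{|\zeta-z''|<3h}\frac{|g(\zeta)|}{|\zeta-z''|}\,d\zeta+Ch\int_{|\zeta-z|>2h}\frac{|g(\zeta)|}{|\zeta-z|^2}\,d\zeta\le Ch^\al.
\]
Thus $u\in C^{1,\al}$. It is odd across each side of $Q'$, so it vanishes on $\p Q'$. In $Q'$, where $g$ is locally H\"older continuous, it is a $C^2$ solution of $\Delta u=g$ \cite[Lemma 4.2]{GT}.

There is $c>0$ with the following property. For each $z\in Q'$, the set $Q'\cap\{|z'-z|<cd_z\}$ lies in some $D_r$ with $cd_z\le r\le d_z/4$, where $D_{2r}\subset Q'$ is a disc centered at $z$ or a half disc centered at the projection of $z$ to a vertical side. Subtract from $u$ its first order Taylor polynomial at the center. For a half disc this polynomial vanishes on the diameter, because $u=u_y=0$ there. The difference is $O(r^{1+\al})$ on $D_{2r}$, while $|g|\le Cr^{\al-1}$ and $[g]_\al\le C/r$ on $D_{2r}$. Now \eqref{schauder} gives
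\[
|\nabla^2u(z)|\le Cd_z^{\al-1},\qquad [\nabla^2u]_{\al;D_r}\le C/d_z.
\]
The second bound controls the weighted H\"older quotient of $\nabla^2u$ when $|z-z'|<cd_z$, and the first controls it for all other pairs. Hence $\nabla u\in E^2$.
\end{proof}

\begin{lemma}\label{lem:lin}
For every $\xi\in I$, the derivative $\cL_\xi=D_Z\cN(0,\xi):\cX\to\cY$ is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{state}, the first variations of $(a,w,S)$ at $Z=0$ are $(\phi_y,\phi_s/\ell,e)$. Since $(\chi_y)_s=(\chi_s)_y$, we may replace $P$ by $P-\bar P_+$ in the first row of $\cN$, so the variation of $\chi$ does not contribute there. By \eqref{diff}, the equation $\cL_\xi Z=(g_0,\dots,g_5)$ is
\begin{align}
c_1\ell^{-1}\phi_{ss}+\ell\,(c_2\phi_{yy}-c_3e')&=g_0,\label{l0}\\
\phi_y(0,y)&=g_1,\label{l1}\\
c_1\ell^{-1}\phi_s(0,y)-[\bar p]\,k&=g_2,\label{l2}\\
\bar P_+\phi_y(0,y)-\bar Te&=g_3,\label{l3}\\
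c_2\phi_y(1,y)-c_3e-\lam&=g_4,\label{l4}\\
\ell^{-1}\phi_s(s,1)&=g_5.\label{l5}
\end{align}
We solve for $e$, $\lam$, $\phi$ and $k$, in this order.

Equations \eqref{l1} and \eqref{l3} give $e=(\bar P_+g_1-g_3)/\bar T\in E_y$. Since $\phi(\cdot,0)=0$, equations \eqref{l1}, \eqref{l4} and \eqref{l5} say that the values of $\phi$ on the left, right and upper sides of $Q$ are
\[
\phi_0(y)=\int_0^yg_1,\qquad \phi_1(y)=\frac1{c_2}\int_0^y(g_4+c_3e+\lam),\qquad \phi_2(s)=\phi_0(1)+\ell\int_0^sg_5.
\]
They agree at the corner $(1,1)$ for exactly one $\lam$. For this $\lam$, the function
\[
\psi=(1-s)\phi_0(y)+s\phi_1(y)+y\big(\phi_2(s)-(1-s)\phi_2(0)-s\phi_2(1)\big)
\]
has the required values on all of $\p Q$, with $\nabla\psi\in E^2$ and $\psi_s(\cdot,1)\in H$. Lemma \ref{lem:dir}, applied to $\phi-\psi$, now gives a unique solution $\phi$ of \eqref{l0} with these boundary values. Finally, \eqref{l2} determines $k\in E_y$, because $[\bar p]\ne0$. So the bounded operator $\cL_\xi$ is bijective, and its inverse is bounded by the open mapping theorem.
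\end{proof}

\subsection{The fixed point}
We can now solve the problem posed at the beginning of this section.

\begin{theorem}\label{thm:pinned}
There are $\si_I,C>0$ such that, for $0<\si<\si_I$ and every $\xi\in I$, conditions (1)--(3) of Problem \ref{prob2} and \eqref{relax} have a solution $(U_-,U_+,\eta,\lam(\xi))$ with
\begin{equation}\label{estI}
\|U_--\bar U_-\|_{2,\al;N_-}+\|U_+-\bar U_+\|^{(-\al)}_{1,\al;N_+}+\|\eta'\|^{(-\al)}_{1,\al;N_+}\le C\si,
\end{equation}
and such that $\lam(\xi)$ is continuous on $I$.
\end{theorem}

\begin{proof}
The operators $\cL_\xi$ are invertible and depend continuously on $\xi$, so their inverses are continuous and bounded on $I$. By Lemma \ref{lem:NG}(1) and the compactness of $I$, there is $\delta\in(0,\delta_0)$, independent of $\si$, such that
\[
\|\mathrm{Id}-\cL_\xi^{-1}D_Z\cN(Z,\xi)\|\le\tfrac14\qquad\text{for }\|Z\|_\cX\le\delta,\ \xi\in I.
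\]
By Lemma \ref{lem:NG}(2), the map
\[
\cT_\xi Z=Z-\cL_\xi^{-1}\big(\cN(Z,\xi)-\cG(Z,\xi)\big)
\]
has Lipschitz constant at most $\frac14+C\si$ on the ball $\|Z\|_\cX\le\delta$, and $\|\cT_\xi0\|_\cX\le C\si$. For small $\si$ it therefore maps the ball into itself and contracts by the factor $\frac12$. Its fixed point $Z(\xi)$ solves \eqref{NG} and satisfies $\|Z(\xi)\|_\cX\le2\|\cT_\xi0\|_\cX\le C\si$. It is continuous in $\xi$, since
\[
\|Z(\xi')-Z(\xi)\|_\cX\le2\|\cT_{\xi'}Z(\xi)-\cT_\xi Z(\xi)\|_\cX.
\]

By \eqref{state}, $\|U_+-\bar U_+\|_E\le C\si$. The change of variables $s=(x-\eta(y))/(L_1-\eta(y))$ is bounded in $C^{1,\al}(\overline N)$ and leaves $y$, hence the weight, unchanged. The chain rule and \eqref{prod} therefore transfer this bound to $N_+$. With $\eta'=k$ and Lemma \ref{lem:sup}, this gives \eqref{estI}.
\end{proof}

\section{The location of the shock front}\label{sec4}

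It remains to find $\xi$ with $\lam(\xi)=0$. Set
\[
R(\xi)=\bar u_+f(L_1)-\bar Kf(\xi)-\bar K_0\int_0^1P_{ex}(y)\,dy.
\]

\begin{lemma}\label{lem:bal}
There is $C_0>0$ such that the solutions of Theorem \ref{thm:pinned} satisfy
\[
|\bar K_0\lam(\xi)-\si R(\xi)|\le C_0\si^2\qquad\text{for all }\xi\in I,\ 0<\si<\si_I.
\]
\end{lemma}

\begin{proof}
Write $\langle g\rangle=\int_0^1g(L_1,y)\,dy$. Integrate \eqref{cons} over $N_\pm\cap\{\varepsilon<y<1-\varepsilon\}$ and add the results. The integrals along the shock cancel, because $[\vA]=\eta'[\vF]$. Since $U_\pm$ are continuous on $\overline{N_\pm}$, we may let $\varepsilon\to0$ and obtain
\[
\langle\vA-\bar\vA\rangle=\int_{L_0}^{L_1}\big(\vF(x,0)-\vF(x,1)\big)\,dx.
\]
By \eqref{estI}, $P(x,1)$ equals $\bar P_-+O(\si)$ for $x<\xi$ and $\bar P_++O(\si)$ for $x>\xi$. With the wall conditions and $f(L_0)=0$, the first and third components give
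\begin{align*}
\langle a-1\rangle&=\si f(L_1),\\
\langle J-\bar J\rangle&=\si\int_{L_0}^{L_1}P(x,1)f'(x)\,dx=\si\bar P_+f(L_1)-\si[\bar p]f(\xi)+O(\si^2).
\end{align*}
The exit state is within $O(\si)$ of $\bar U_+$, so its increments satisfy the linear relations \eqref{diff} up to $O(\si^2)$. The relation for $J$ gives
\[
\bar T\langle S-\bar S_+\rangle=\si[\bar p]f(\xi)+O(\si^2),
\]
and then the relation for $P$ gives
\[
\bar K_0\langle P-\bar P_+\rangle=\si\bar u_+f(L_1)-\si\bar Kf(\xi)+O(\si^2).
\]
On the other hand, \eqref{relax} and $a=1+O(\si)$ show that $\langle P-\bar P_+\rangle=\lam+\si\int_0^1P_{ex}+O(\si^2)$. All the errors are uniform in $\xi\in I$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{adm}, $R(\bar\eta^*)=0$ and $R'(\bar\eta^*)\ne0$. Choose a compact interval $I\subset(L_0,L_1)$ with $\bar\eta^*$ in its interior, on which $|R'|\ge m>0$. Apply Theorem \ref{thm:pinned} and Lemma \ref{lem:bal} on $I$.

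For small $\si$ the two points $\bar\eta^*\pm2C_0\si/m$ belong to $I$. At these points $R$ has opposite signs and $|R|\ge2C_0\si$, so $\lam$ has opposite signs as well. Being continuous, $\lam$ vanishes at some $\xi$ between them. For this $\xi$, \eqref{relax} gives condition (4) of Problem \ref{prob2}, and $|\eta(1)-\bar\eta^*|\le2C_0\si/m$. Together with \eqref{estI}, this proves \eqref{est}.
\end{proof}

\begin{remark}
The hypothesis $f'(\bar\eta^*)\ne0$ was used only in this last step. Suppose merely that $R(\xi_1)R(\xi_2)<0$ for some $L_0<\xi_1<\xi_2<L_1$. The same argument with $I=[\xi_1,\xi_2]$ shows that, for all small $\si$, Problem \ref{prob2} has a solution which satisfies \eqref{estI}, with $\xi_1<\eta(1)<\xi_2$ and $|R(\eta(1))|\le C_0\si$. This includes degenerate roots at which $R$ changes sign.
\end{remark}

\end{document}
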